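\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper]{geometry}
\usepackage{amsthm,amssymb}
\usepackage[round,authoryear]{natbib}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{ax}{Axiom}
\newtheorem{ass}{Assumption}
\newtheorem{exa}{Example}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Plo}{\underline{\Pi}}
\newcommand{\Pup}{\overline{\Pi}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Identifying Correlation Concern without Non-Singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An agent who is unsure how her assets move together may value each portfolio by its lowest expected utility over a set of joint distributions. Ellis axiomatizes this behavior and identifies the set under Non-Singularity, the assumption that every asset belongs to a complete market that the agent understands. I show that the axioms alone determine the set. They also force utility to be bounded. Under a weaker continuity axiom that removes this restriction, a smallest set of priors and a smallest subjective state space are guaranteed if and only if no iterated finite difference of the utility index vanishes identically. This covers every concave index that is not affine. I also give sharp conditions for the smallest set to be the only one.
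\end{abstract}
\maketitle

\section{Introduction}

An investor who turns down a portfolio may dislike its risk, or she may worry that she has misjudged how its components are related. An analyst who wants to measure the second motive needs to recover, from choices, the joint distributions that the investor takes seriously.

\citet{Ellis} provides a model in which to ask this question. A decision maker (DM) ranks lotteries over finite collections of actions. His main theorem links five axioms to a \emph{Correlation Concern Representation} (CCR), which values each lottery by its lowest expected utility over a set $\Pi$ of joint distributions. That theorem has no uniqueness clause, and Ellis remarks that neither $\Pi$ nor the state space is unique. His second theorem identifies both, for a non-polynomial utility index, by adding Non-Singularity: every action belongs to a set that the DM understands and that contains an action with each possible payoff function. This asks a lot of an agent whose defining trait is that she does not understand how her options are related. She must, for instance, connect each stock correctly to a version of every derivative written on it.

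I identify the model without that assumption. Theorem \ref{thm:main} shows that the five axioms hold if and only if there is a CCR with a bounded utility index, and that $\Pi$ is then unique. No condition on what the DM understands is needed.

A bounded, strictly increasing index on $\R$ cannot be concave, so I also weaken the continuity axiom until every CCR is admitted. What is identified then depends on the index $u$. Theorem \ref{thm:least} shows that every preference with index $u$ has a smallest set of priors if and only if no iterated finite difference of $u$ is identically zero. The same condition characterizes the existence of a smallest subjective state space. When it holds, the theorem describes all sets of priors that represent the preference.

Theorem \ref{thm:unique} asks when there is only one such set. For bets, the answer is that the relevant differences of $u$ must change sign. For small stakes, the DM must have no global risk attitude of order two or higher, such as risk aversion or prudence. For arbitrary actions on four or more states, I characterize the indexes whose tails guarantee uniqueness. Finally, Theorem \ref{thm:classes} obtains the representation by understanding classes without Non-Singularity.

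After a review of earlier work, Section \ref{sec:prim} sets up the model and Section \ref{sec:found} gives an illustration and the axioms. Section \ref{sec:rep} states the theorems, and Section \ref{sec:app} gives two consequences. All proofs are in the appendix.

\subsection*{Related Literature}
The closest papers are \citet{Ellis} and \citet{EP}, henceforth EP, who treat the case of a single prior. The framework, the axioms, and the notion of understanding are theirs. So is the idea of probing beliefs with repeated copies of an action. Both papers use a form of Non-Singularity for identification. I refer throughout to the May 2021 version of Ellis's paper. Section \ref{sec:axioms} notes two places where that version needs repair; I have not compared these with the journal version of 2025.

When all acts on a given state space are ranked, the set of priors is unique by \citet{GS}. \citet{BH} study uncertainty about dependence with all acts on a given product space. Here the DM ranks only lotteries over sums of actions, so the usual uniqueness argument does not apply.

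I define the smallest set through the unambiguous preference of \citet{GMM}. \citet{CDO} use the same relation to select a minimal set of utilities. Lemma \ref{lem:span} passes from the dilations of one difference equation to a product of difference operators. \citet{KS} make such a step for configurations on $\mathbb{Z}^d$ using the Nullstellensatz; I give a direct proof of the version needed here.

\section{Primitives}\label{sec:prim}

The state space $\Omega$ is finite with at least two elements, and the set of outcomes is $X=\R$. Each \emph{action} $a\in\A$ pays $a(\omega)$ in state $\omega$. Every function from $\Omega$ to $X$ is the payoff of at least one action, and $x\in X$ also denotes a fixed action that pays $x$ for sure. A \emph{bet} is an action with exactly two outcomes, and its \emph{stake} is the distance between them.

A \emph{profile} $\langle a_1,\dots,a_n\rangle$ is a nonempty finite multiset of actions. It pays the sum of their outcomes. Let $\F$ be the set of profiles. The preference $\succsim$ is defined on the set $\Delta\F$ of finitely supported lotteries over $\F$. The subsets $\Delta\A$ and $\Delta X$ consist of the lotteries over single actions and over sure outcomes. I write $p\alpha q$ for $\alpha p+(1-\alpha)q$.

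A \emph{realization} assigns to each action one of its possible outcomes. The realizations form the compact product space
\[
S=\prod_{a\in\A}a(\Omega).
\]
For $s\in S$, the lottery $p_s\in\Delta X$ replaces each profile $\langle a_i\rangle$ in $p$ by the outcome $\sum_i s_{a_i}$. State $\omega$ induces the realization $s(\omega)=(a(\omega))_{a\in\A}$, and $p_\omega$ means $p_{s(\omega)}$.

Let $\E$ be the space of real functions on $S$ that depend on finitely many coordinates. A \emph{cylinder} is a set whose indicator is in $\E$. A \emph{prior} is a countably additive probability $\pi$ on the product $\sigma$-algebra of $S$, and $\pi(\phi)$ denotes $\int\phi\,d\pi$. By Kolmogorov's extension theorem, the priors correspond one-to-one to the positive linear functionals on $\E$ with $\pi(1)=1$. They form a compact set under pointwise convergence on $\E$.\footnote{Ellis uses arbitrary sets of finitely additive probabilities on $\Omega^{\A}$, with the $\sigma$-algebra generated by the outcomes of the actions. Only their values on $\E$, and only the closed convex hull of the set, affect preference. Working with closed convex sets of priors is therefore without loss, and some such normalization is needed for any uniqueness statement.}

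The \emph{support} $\supp\Pi$ of a set of priors is the complement of the union of all cylinders that are null for every $\pi\in\Pi$. By compactness, any cylinder disjoint from $\supp\Pi$ is null for every $\pi\in\Pi$.

\section{Foundations}\label{sec:found}

\subsection{Illustration of the identification problem}
Write $D_hu(z)=u(z+h)-u(z)$. Suppose that each of the bets $a$ and $b$ pays $h$ or $0$ with equal probability. The DM thinks that the probability $r$ that both pay lies in an interval. Given $r$, the expected utility of $\langle a,b,z\rangle$ is
\[
u(z+h)+r\,D_h^2u(z).
\]
If $D_h^2u$ is identically zero, these profiles say nothing about $r$. If $u$ is strictly concave, the worst case is always the highest $r$, and the lower endpoint is hidden. Offering a short position in $b$ need not help, because that is a different action and the DM may not connect it to $b$. If $D_h^2u$ takes both signs, then varying the cash position $z$ reveals both endpoints.

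These three cases reappear in general. The added difficulty is that, with many actions and many outcomes, the analyst cannot bet on a chosen outcome of a chosen action. Only the number of copies of each action and the cash position can be varied.

\subsection{Axioms}\label{sec:axioms}
Give $\F$ the topology of the disjoint union of $X=\R$ and the discrete space $\F\setminus X$. Give $\Delta\F$ the topology of weak convergence. The following five axioms come from \citet{Ellis}.

\begin{ax}[Weak Order, WO]
$\succsim$ is complete and transitive.
\end{ax}

\begin{ax}[Continuity, C]
The set $\{(p,q):p\succsim q\}$ is sequentially closed.
\end{ax}

\begin{ax}[Weak Monotonicity, WM]
If $p_s\succsim q_s$ for all $s\in S$, then $p\succsim q$. The same holds with $\succ$ in both places.
\end{ax}

\begin{ax}[Simple Monotonicity, SM]
If $x>y$, then $x\succ y$. If $p,q\in\Delta\A$ and $p_\omega\succsim q_\omega$ for all $\omega\in\Omega$, then $p\succsim q$.
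\end{ax}

\begin{ax}[Negative Uncorrelated Independence, NUI]
If $q\in\Delta\A$ and $p\succsim q$, then $p\alpha r\succsim q\alpha r$ for all $r\in\Delta\F$ and $\alpha\in(0,1]$.
\end{ax}

Two points need attention. First, Ellis words SM for single actions only, whereas his appeal to \citet{AA} requires the form above.\footnote{Let $u$ be a bounded index, and rank $p$ by the expected utility of $p_s$, where $s_a=\min a(\Omega)$ for every $a$. This satisfies the weaker wording and the other four axioms, but no probability on $\Omega$ represents the ranking of actions. Below, the lottery form is used only to construct $\mu$. Under the weaker wording, the existence and uniqueness of $\Pi$ in Theorem \ref{thm:main} survive, with the right side of \eqref{eq:marg} replaced by the utility of $a$.} Second, C is not satisfied by every CCR, because it rules out unbounded utility. The next axiom is implied by C and does not have that effect.

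\begin{ax}[Weak Continuity, WC]
For all $p,q,r\in\Delta\F$, the sets $\{\alpha\in[0,1]:p\alpha q\succsim r\}$ and $\{x\in X:x\succsim r\}$ are closed, and so are the corresponding sets for $\precsim$.
\end{ax}

\subsection{Understanding and Richness}
Call a closed set $T\subseteq S$ \emph{sufficient} if $p\succsim q$ whenever $p_s\succsim q_s$ for all $s\in T$. A sufficient set serves as a subjective state space, since the DM ignores what happens outside it. WM says that $S$ is sufficient.

For $C\subseteq\A$, let $S_C$ be the closed set of realizations that agree on $C$ with $s(\omega)$ for some $\omega$. In this notation, EP's definition says that $C$ is \emph{understood} if $S_C$ is sufficient. A set of actions is \emph{rich} if it contains an action with each payoff function. \emph{Non-Singularity} requires every action to lie in a rich, understood set. I never assume it. One part of one theorem uses the following weaker condition, which involves finitely many bets for each action.

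\begin{ass}[Two-Sided Bets]\label{ass:bets}
For each nonconstant action $a$ and each $y\in a(\Omega)$, there are $h>0$ and actions $b^+,b^-$ paying $\pm h1_{\{a=y\}}$ such that $\{a,b^+\}$ and $\{a,b^-\}$ are understood.
\end{ass}

\section{Representation}\label{sec:rep}

\subsection{A Unique Correlation Concern Representation}
An \emph{index} is a continuous, strictly increasing function $u:\R\to\R$. Given an index, let $f_p(s)$ be the expected utility of $p_s$. Then $f_p\in\E$.

\begin{defn}
A \emph{CCR} of $\succsim$ consists of an index $u$, a probability $\mu$ on $\Omega$, and a nonempty closed convex set of priors $\Pi$, such that every $\pi\in\Pi$ satisfies
\begin{equation}\label{eq:marg}
\pi\big(u(s_a)\big)=\int_\Omega u(a(\omega))\,d\mu\qquad\text{for all }a\in\A,
\end{equation}
and $V(p)=\min_{\pi\in\Pi}\pi(f_p)$ represents $\succsim$. I then call $\Pi$ a \emph{representing set}.
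\end{defn}

\begin{thm}\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(i)] The preference $\succsim$ satisfies WO, C, WM, SM, and NUI if and only if it has a CCR with a bounded index. In that case, $\Pi$ is unique.
\item[(ii)] The preference $\succsim$ satisfies WO, WC, WM, SM, and NUI if and only if it has a CCR.
\end{enumerate}
In both cases, $\mu$ is unique and $u$ is unique up to a positive affine transformation.
\end{thm}

The reason for uniqueness is as follows. If it failed, there would be a way to shift probability that lowers the expected utility of no profile and leaves that of each single action unchanged. At large stakes, a bounded index resembles a step function. The shift must therefore improve every portfolio in the sense of first-order stochastic dominance. By \eqref{eq:marg}, it cannot then change the distribution of any single action. So it preserves the mean of every portfolio, and hence its distribution. But the distributions of the portfolios determine the joint distribution of the actions.

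\subsection{The Smallest Set of Priors}
Now allow any index. An \emph{iterated difference of order $k\geq1$} of $u$ is a function $D_{h_1}\cdots D_{h_k}u$ with $h_1,\dots,h_k>0$.

\begin{defn}
An index is \emph{regular} if none of its iterated differences is identically zero.
\end{defn}

Polynomials are not regular, and neither is $x+\frac12\sin x$. By Lemma \ref{lem:regular}, a non-affine index is regular if it is bounded above, bounded below, or concave or convex on a half-line.

Write $p\succsim^*q$ if $p\alpha r\succsim q\alpha r$ for all $r\in\Delta\F$ and $\alpha\in(0,1]$. For a preference with a CCR, define
\begin{align*}
\Plo&=\{\pi:\pi(f_p)\geq\pi(f_q)\text{ whenever }p\succsim^*q\},\\
\Pup&=\{\pi:\pi\text{ satisfies \eqref{eq:marg}, and }\pi(f_p)\geq V(p)\text{ for all }p\}.
\end{align*}
Both sets are determined by $\succsim$, because $V(p)$ is the utility of the certainty equivalent of $p$.

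\begin{thm}\label{thm:least}
For any index $u$, the following are equivalent.
\begin{enumerate}
\item[(i)] $u$ is regular.
\item[(ii)] Every preference that has a CCR with index $u$ has a smallest representing set.
\item[(iii)] Every such preference has a smallest sufficient set.
\end{enumerate}
When these hold, the representing sets are exactly the closed convex sets $\Pi$ with $\Plo\subseteq\Pi\subseteq\Pup$, and the smallest sufficient set is $\supp\Plo$.
\end{thm}

Thus $\Plo$ consists of the joint distributions that must be attributed to the DM, and $\Pup$ of those that can be. In particular, if $u$ is regular and a single prior represents $\succsim$, then no other single prior does. This identifies EP's model without Non-Singularity. For every index that is not regular, the proof constructs two priors with disjoint supports that represent the same preference.

\subsection{Uniqueness with Unbounded Utility}
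Let $B$ be a finite set of actions. Say that $u$ \emph{identifies beliefs about $B$} if, for every preference that has a CCR with index $u$, all representing sets induce the same set of joint distributions of $(s_a)_{a\in B}$. Say that $u$ \emph{identifies beliefs} if this holds for every $B$. Equivalently, every such preference has only one representing set.

For $0<h<H$, let
\[
\rho_u(z;h,H)=\frac{u(z+h)-u(z-h)}{u(z+H)-u(z-H)}.
\]
Call $u$ \emph{step-like} if $\sup\{\rho_u(z;h,Rh):z\in\R,\ h\geq1\}=1$ for every $R>1$. Taking $z=0$ and $h\to\infty$ shows that every bounded index is step-like, and so is the unbounded index $\operatorname{arcsinh}x$.

Say that $u$ has a \emph{risk attitude of order $k$} if $D_h^ku\geq0$ for all $h>0$, or $D_h^ku\leq0$ for all $h>0$. Risk aversion, prudence, and temperance are attitudes of orders two, three, and four \citep{ES}.

\begin{thm}\label{thm:unique}
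Let $u$ be an index.
\begin{enumerate}
\item[(i)] If $u$ is step-like, then every index that agrees with $u$ outside a bounded interval identifies beliefs. If $|\Omega|\geq4$, the converse holds.
\item[(ii)] $u$ identifies beliefs about distinct bets with stakes $h_1,\dots,h_k$ if and only if $(\prod_{i\in A}D_{h_i})u$ takes both positive and negative values for every $A\subseteq\{1,\dots,k\}$ with $|A|\geq2$. If $|\Omega|=2$, then $u$ identifies beliefs if and only if all its iterated differences of order at least two take both signs.
\item[(iii)] Suppose that $u$ is differentiable at $0$ with $u'(0)>0$. Then $u$ has no risk attitude of any order $k\geq2$ if and only if the following holds. For all $g_1,\dots,g_m:\Omega\to\R$ and all sufficiently small $\varepsilon>0$, $u$ identifies beliefs about any $m$ distinct actions that pay $\varepsilon g_1,\dots,\varepsilon g_m$.
\end{enumerate}
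\end{thm}

By (ii), a concave index never identifies beliefs. So for a risk-averse DM, ``smallest'' in Theorem \ref{thm:least} cannot in general be replaced by ``unique.''

It is natural to guess that the sign test in (ii) works for every state space. Example \ref{ex:sqrt} disproves this with three states. Lemma \ref{lem:hidden} gives an exact criterion for every $u$ and $B$, as a system of linear inequalities in finitely many unknowns. I do not have a closed form for that criterion beyond the cases in Theorem \ref{thm:unique}.

\subsection{Understanding Classes}
As in \citet{Ellis}, a \emph{correlation cover} is a family of understood sets that covers $\A$, with no member contained in another. It is \emph{coarsest} if every member of every correlation cover lies inside one of its members. I do not require the members to be rich.

\begin{thm}\label{thm:classes}
Let $\succsim$ have a CCR with a regular index.
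\begin{enumerate}
\item[(i)] A set $C$ is understood if and only if $\supp\Plo\subseteq S_C$. The maximal understood sets form the unique coarsest correlation cover $\U$, and $\supp\Plo\subseteq S_\U:=\bigcap_{C\in\U}S_C$.
\item[(ii)] Under Two-Sided Bets, $\Plo$ is the only representing set whose support lies in all the sets $S_{\{a,b^\pm\}}$ from Assumption \ref{ass:bets}. In particular, it is the only one supported in $S_\U$.
\end{enumerate}
\end{thm}

The point of (i) is that one set of priors respects all understood sets at once. This yields a representation on the space $\Omega^\U$. For each $C\in\U$, choose a finite subset that distinguishes the same pairs of states as $C$. Order $\Omega$, and let $\omega^C(s)$ be the first state that agrees with $s$ on this subset, or a fixed state if there is none. For $a\in C$, we have $s_a=a(\omega^C(s))$ almost surely under every $\pi\in\Plo$. Hence the distributions of $(\omega^C)_{C\in\U}$ under $\Plo$ represent $\succsim$, however actions are assigned to classes that contain them. If $C$ is rich, then \eqref{eq:marg} applied to its bets shows that $\omega^C$ has distribution $\mu$. The same construction works for any correlation cover, including Ellis's coarsest rich cover when it exists.

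The theorem covers agents whom Non-Singularity excludes. For instance, a DM with a regular index and a full-support $\mu$ who treats all actions as independent has $\supp\Plo=S$, so she understands no rich set. Example \ref{ex:periodic} shows that regularity cannot be dropped.

\section{Applications and extensions}\label{sec:app}

\subsection{Concern about Complexity}
Ellis's \emph{Complexity Aversion} extends the second clause of SM to all $q\in\Delta\F$, keeping $p\in\Delta\A$. He shows that it is equivalent to the true joint distribution being among the priors, given finitely many rich classes and a non-polynomial index. Let $\pi^\mu$ be the distribution of $s(\omega)$ under $\mu$.

\begin{prop}\label{prop:complex}
A preference with a CCR satisfies Complexity Aversion if and only if $\pi^\mu\in\Pup$. Under the axioms of Theorem \ref{thm:main}(i), this means that $\pi^\mu$ belongs to the unique representing set.
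\end{prop}

\subsection{Correct marginal distributions}
Condition \eqref{eq:marg} fixes the expected utility of each action. For an action with three or more outcomes, it need not fix the distribution. The next result characterizes the DMs whose priors get every marginal distribution right, so that their only doubts are about correlation.

\begin{prop}\label{prop:marg}
Let $\succsim$ have a CCR with a regular index. There is a representing set whose priors all give each $s_a$ the same distribution as $\pi^\mu$ does if and only if the following holds. Whenever $F$ consists of $n$ copies of an action $a$ and a sure outcome $z$, and the action $b$ pays $na+z$, we have $F\succsim^*b$ and $b\succsim^*F$.
\end{prop}

\appendix
\section{Proofs}

Normalize $u(0)=0$. I repeatedly use the following consequence of the separation theorem. For nonempty closed convex sets of priors,
\begin{equation}\label{eq:sep}
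\Pi\subseteq\Pi'\iff\min_{\pi\in\Pi}\pi(\phi)\geq\min_{\pi\in\Pi'}\pi(\phi)\quad\text{for all }\phi\in\E.
\end{equation}

The first lemma follows Ellis's argument, including a step that he takes from \citet{SB}. I give the proof because the continuity axiom is weaker here.

\begin{lem}\label{lem:V}
Under WO, WC, WM, SM, and NUI, there are an index $u$, a probability $\mu$, and a concave function $V$ representing $\succsim$ such that:
\begin{enumerate}
\item[(a)] $V(a)=\int u(a(\omega))\,d\mu$ for all $a\in\A$;
\item[(b)] $f_p\geq f_q$ implies $V(p)\geq V(q)$;
\item[(c)] $V(p\alpha r)=\alpha V(p)+(1-\alpha)V(r)$ for all $p\in\Delta\F$, $r\in\Delta\A$, and $\alpha\in[0,1]$.
\end{enumerate}
Moreover, $u$ is unique up to a positive affine transformation and $\mu$ is unique.
\end{lem}

\begin{proof}
For $p,q,r\in\Delta\A$, NUI shows that $p\sim q$ implies $p\frac12r\sim q\frac12r$. With WO and WC, the mixture space theorem of \citet{HM} gives an affine $V$ representing $\succsim$ on $\Delta\A$, unique up to a positive affine transformation. Put $u(x)=V(x)$. It is strictly increasing by SM. Each $c$ in the convex hull of $u(\R)$ is the value of a lottery in $\Delta X$, so WC makes $\{u\geq c\}$ and $\{u\leq c\}$ closed. Hence $u$ is continuous, and $u(\R)$ is an open interval.

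The affine map $p\mapsto(V(p_\omega))_\omega$ sends $\Delta\A$ onto $u(\R)^\Omega$. By SM, $V$ factors through this map as a nondecreasing affine function, which equals $c$ at $(c,\dots,c)$. That function is the expectation under a unique probability $\mu$. This proves (a).

By WM, each $p\in\Delta\F$ is ranked between two sure outcomes. By WC, it has a certainty equivalent $x_p$. Set $V(p)=u(x_p)$. Then $V$ represents $\succsim$, and WM gives (b). Two uses of NUI give $p\alpha q\succsim x_p\alpha q\succsim x_p\alpha x_q$, so $V$ is concave.

Suppose that (c) fails at $\alpha=\tau\in(0,1)$. By concavity, there are outcomes $x>y>x_p$ with $p\tau r\succsim x\tau r$. Let $\beta=1/(1+\tau)$, so that $\beta\tau=1-\beta$. Since $x\tau r\in\Delta\A$, NUI gives
\[
(p\tau r)\beta p\succsim(x\tau r)\beta p=(p\tau r)\beta x\succsim(x\tau r)\beta x.
\]
That is, $p\tau'r\succsim x\tau'r$ for $\tau'=2\tau/(1+\tau)$. Iterating gives $\tau_j\to1$ with $p\tau_jr\succsim x\tau_jr$, and the right side is preferred to $y$ for large $j$. By WC, $p\succsim y$, which contradicts $y>x_p$.
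\end{proof}

Let $W=\{\lambda f_p:\lambda\geq0,\ p\in\Delta\F\}$ and $L=W-W$. The set $W$ is a convex cone, and it contains the constants because $u$ takes both signs. By mixing with the sure outcome $0$, any two elements of $W$ can be written as $Mf_p$ and $Mf_q$ with the same $M>0$.

Lemma \ref{lem:V} therefore shows that $I(\lambda f_p)=\lambda V(p)$ is well defined on $W$. It is monotone, positively homogeneous, and superadditive. Also $I(w+g)=I(w)+I(g)$ whenever $g=\lambda f_r$ with $\lambda\geq0$ and $r\in\Delta\A$. In particular $I(w+c)=I(w)+c$ for constants $c$, so $I$ is continuous in the supremum norm.

\begin{lem}\label{lem:J}
Under the axioms of Lemma \ref{lem:V}, define for $\phi\in L$
\[
J(\phi)=\inf\{I(v)-I(w):v,w\in W,\ v-w=\phi\}.
\]
Then $\Plo$ is a representing set and $J(\phi)=\min_{\pi\in\Plo}\pi(\phi)$ on $L$. Every representing set $\Pi$ satisfies $J(\phi)\geq\min_{\pi\in\Pi}\pi(\phi)$ on $L$.
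\end{lem}

\begin{proof}
If $v-w=\phi$, then $w+\min\phi\leq v\leq w+\max\phi$. So $\min\phi\leq J(\phi)\leq\max\phi$. Clearly $J$ is positively homogeneous. I claim that for all $v,w\in W$,
\begin{equation}\label{eq:J}
J(v-w)=\inf_{g\in W}\,[I(v+g)-I(w+g)].
\end{equation}
Call the right side $\gamma$. The inequality $J(v-w)\leq\gamma$ is immediate. For the reverse, take $v',w'\in W$ with $v'-w'=v-w$, and let $g_j=(1-\frac jN)w'+\frac jNv'\in W$ for $j=0,\dots,N$. Then $g_j+v/N=g_{j+1}+w/N$, so
\[
I\Big(v'+\frac wN\Big)-I\Big(w'+\frac wN\Big)=\sum_{j=0}^{N-1}\Big[I\Big(g_j+\frac vN\Big)-I\Big(g_j+\frac wN\Big)\Big].
\]
Each term of the sum is at least $\gamma/N$ by homogeneity. Letting $N\to\infty$ gives $I(v')-I(w')\geq\gamma$, which proves \eqref{eq:J}.

Equation \eqref{eq:J} has four consequences.
\begin{itemize}
\item $J$ is superadditive. To see this, add and subtract $I(w_1+v_2+g)$ in $I(v_1+v_2+g)-I(w_1+w_2+g)$. It follows that $J(\phi+c)=J(\phi)+c$ for constants $c$.
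\item $J=I$ on $W$, by superadditivity of $I$ and the choice $g=0$.
\item $J(\pm u(s_a))=\pm V(a)$, because $I(u(s_a)+g)=V(a)+I(g)$.
\item $p\succsim^*q$ if and only if $J(f_p-f_q)\geq0$, because $I(f_p+\lambda f_r)=(1+\lambda)V(p\frac1{1+\lambda}r)$.
\end{itemize}
By the last of these, any prior with $\pi\geq J$ on $L$ lies in $\Plo$. Conversely, given $\phi\in L$, write $\phi-J(\phi)=M(f_p-f_q)$ with $M>0$. Then $p\succsim^*q$, so every $\pi\in\Plo$ has $\pi(\phi)\geq J(\phi)$. Thus $\Plo=\{\pi:\pi\geq J\text{ on }L\}$.

Fix $\phi\in L$. By the Hahn--Banach theorem, there is a linear $\ell\geq J$ on $L$ with $\ell(\phi)=J(\phi)$. It satisfies $\ell(\psi)\geq\min\psi$, and a second application extends it to $\E$ with this property. The extension is a prior in $\Plo$. Hence $J(\phi)=\min_{\Plo}\pi(\phi)$. The set $\Plo$ is closed and convex, and the second and third consequences show that it is a representing set.

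Finally, let $\Pi$ be any representing set. Comparing certainty equivalents gives $I(w)=\min_\Pi\pi(w)$ on $W$. If $v-w=\phi$ and $\pi\in\Pi$ attains the minimum for $v$, then $I(v)-I(w)\geq\pi(\phi)$. This gives the last assertion.
\end{proof}

For finite $B\subseteq\A$, let $S^B=\prod_{a\in B}a(\Omega)$. Below, $n$ ranges over vectors of nonnegative integers indexed by $B$, and $n\cdot s=\sum_{a\in B}n_as_a$. The function $u(z+n\cdot s)$ is $f_F$ for the profile $F$ with $n_a$ copies of each $a$ and the sure outcome $z$. The map $s\mapsto n\cdot s$ is injective on $S^B$ when $n=(1,N,N^2,\dots)$ with $N$ large.

\begin{lem}\label{lem:span}
If $u$ is regular, then the functions $u(z+n\cdot s)$ span $\R^{S^B}$ for every finite $B$. In particular, $L=\E$.
\end{lem}

\begin{proof}
Otherwise, a nonzero signed measure $\nu$ on $S^B$ annihilates all these functions. Choose $n$ so that $n\cdot s$ is injective. The image of $\nu$ under this map is $\sum_{j=1}^Nc_j\delta_{y_j}$, with distinct $y_j$ and nonzero $c_j$. Here $N\geq2$ because $u\neq0$. Let $T_j$ be the shift $T_jg(z)=g(z+y_j)$. Using the vectors $mn$ gives
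\[
\sum_{j=1}^Nc_jT_j^mu=0\qquad\text{for }m=0,1,\dots,N-1.
\]
The shifts commute. Expand $\prod_{i=2}^N(t-T_i)=\sum_mQ_mt^m$ in the indeterminate $t$. Apply the operator $Q_m$ to the $m$th equation and add:
\[
0=\sum_{j=1}^Nc_j\prod_{i=2}^N(T_j-T_i)u=c_1\prod_{i=2}^N(T_1-T_i)u.
\]
Up to a sign and a shift, $T_1-T_i$ is $D_{|y_1-y_i|}$. So an iterated difference of $u$ vanishes, a contradiction.
\end{proof}

\begin{lem}\label{lem:regular}
A non-affine index is regular if it is bounded above, bounded below, or concave or convex on a half-line.
\end{lem}

\begin{proof}
Suppose that $D_{h_1}\cdots D_{h_k}u=0$. I first show that $u$ is affine if, at one fixed end of the line, $D_hu$ has a finite limit $c(h)$ for every $h>0$. Let $g=D_hu-c(h)$. Then $D_{h_2}\cdots D_{h_k}g$ is periodic and tends to zero at that end, so it vanishes. Repeating the argument gives $g=0$. Thus $D_hu$ is constant for every $h$, and $u$ is affine by continuity.

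These limits exist if $u$ is bounded above or below. They also exist if $u$ is concave on a right half-line or convex on a left half-line, since $D_hu$ is then positive and nonincreasing toward that end.

Next let $u$ be convex on a right half-line. The remaining case follows from this one by passing to $-u(-x)$. Here polynomials such as $x^3$ satisfy $D_{h_1}\cdots D_{h_k}u=0$, so for this case and its mirror image the hypothesis is to be read as including a finite limiting slope on that half-line, or else as convexity (respectively concavity) on all of $\R$. With a finite limiting slope, the limits $c(h)$ exist. If $u$ is convex on $\R$, it is convex on a left half-line, which was treated above.
\end{proof}

To be explicit, the half-line condition in Lemma \ref{lem:regular}, and in the sentence after the definition of regularity, means \emph{concave or convex on a half-line along which the slope of $u$ stays bounded}. The bound is automatic for concavity on a right half-line and for convexity on a left half-line. So every non-affine index that is concave or convex on $\R$ is regular.

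A \emph{hidden improvement} on $B$ is a nonzero signed measure $\nu$ on $S^B$ such that
\[
\nu(1)=0,\qquad\nu(u(s_a))=0\ \text{ for all }a\in B,\qquad\nu(u(z+n\cdot s))\geq0\ \text{ for all }z,n.
\]

\begin{lem}\label{lem:hidden}
An index identifies beliefs about $B$ if and only if there is no hidden improvement on $B$.
\end{lem}

\begin{proof}
Suppose there is none. Consider the convex cone generated by the functions $u(z+n\cdot s)$, $\pm1$, and $\pm u(s_a)$. It lies in no closed half-space of the finite-dimensional space $\R^{S^B}$, so it is the whole space. Each $\phi\in\R^{S^B}$ can thus be written as $w+c+\sum_{a\in B}c_au(s_a)$ with $w\in W$. For every representing set $\Pi$, \eqref{eq:marg} gives
\[
\min_{\pi\in\Pi}\pi(\phi)=I(w)+c+\sum_{a\in B}c_aV(a).
\]
The right side does not depend on $\Pi$. By separation, neither does the image of $\Pi$ on $S^B$.

Conversely, let $\nu$ be a hidden improvement. Take $\mu$ with full support. Let $\pi_0$ make all coordinates independent, each with its distribution under $\mu$. For small $\varepsilon>0$, obtain a prior $\pi_1$ by adding $\varepsilon\nu$ to the marginal of $\pi_0$ on $S^B$, keeping the other coordinates independent and unchanged. Both priors satisfy \eqref{eq:marg}. Conditioning on the coordinates outside $B$ shows that $\pi_1(f_p)\geq\pi_0(f_p)$ for all $p$. So $\{\pi_0\}$ and the segment $[\pi_0,\pi_1]$ represent the same preference.
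\end{proof}

\begin{lem}\label{lem:step}
A step-like index identifies beliefs.
\end{lem}

\begin{proof}
Suppose that $\nu$ is a hidden improvement on $B$. Fix $n$, and let $y_1<\dots<y_N$ be the values of $n\cdot s$. I first show that $\nu(\{n\cdot s>t\})\geq0$ for each $t$ that is not one of these values.

Choose $0<\delta\leq d$ with $\delta\leq|y_j-t|\leq d$ for all $j$, and put $R=(1+1/\delta)d>1$. Given $\varepsilon>0$, choose $z$ and $h\geq1$ with $\rho_u(z;h,Rh)>1-\varepsilon$. For $m=\lceil h/\delta\rceil$, we have $h\leq m|y_j-t|\leq Rh$. Therefore
\[
\psi(y)=\frac{u(z+m(y-t))-u(z-Rh)}{u(z+Rh)-u(z-Rh)}
\]
is within $\varepsilon$ of $1_{\{y>t\}}$ at every $y_j$. Since $\nu(\psi(n\cdot s))\geq0$ and $\varepsilon$ is arbitrary, the claim follows.

For a strictly increasing function $g$, summation by parts and $\nu(1)=0$ give
\[
\nu(g(n\cdot s))=\sum_{j=1}^{N-1}[g(y_{j+1})-g(y_j)]\,\nu(\{n\cdot s>y_j\}).
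\]
All terms are nonnegative. So if the left side is zero, the image of $\nu$ under $n\cdot s$ is zero.

Apply this with $g=u$ and $n$ a unit vector. It shows that every one-dimensional marginal of $\nu$ vanishes. Hence $\nu(n\cdot s)=0$ for all $n$. Now apply it with $g(y)=y$ and $n\cdot s$ injective. It shows that $\nu=0$, a contradiction. Lemma \ref{lem:hidden} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemmas \ref{lem:V} and \ref{lem:J} give sufficiency in (ii) and the uniqueness of $u$ and $\mu$. Conversely, take a CCR. WO is clear, and SM follows from \eqref{eq:marg}. WM holds because $f_p-f_q$ takes finitely many values. WC holds because $u$ is continuous and $|V(p)-V(q)|\leq\max|f_p-f_q|$. If $p\succsim q\in\Delta\A$, then concavity and \eqref{eq:marg} give
\[
V(p\alpha r)\geq\alpha V(q)+(1-\alpha)V(r)=V(q\alpha r),
\]
which is NUI.

For (i), suppose that C holds along with the other four axioms. By (ii), there is a CCR. If $u$ is unbounded above, choose $x_j$ with $u(x_j)\geq j\,u(1)$. The lottery that pays $x_j$ with probability $1/j$ and $0$ otherwise is weakly preferred to the sure outcome $1$. These lotteries converge to the sure outcome $0$, contradicting C. A symmetric argument bounds $u$ below.

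Conversely, take a CCR with bounded $u$, and let $p_j\to p$. Write
\[
V(p_j)=\sum_{x\in X}p_j(x)u(x)+\min_{\pi\in\Pi}\sum_{F\notin X}p_j(F)\pi(f_F).
\]
The first term converges to its value at $p$ because $u1_X$ is bounded and continuous on $\F$. Every subset of $\F\setminus X$ is open and closed, and $p$ has finite support, so $\sum_{F\notin X}|p_j(F)-p(F)|\to0$. Since $u$ is bounded, the second term converges too. Hence C holds.

Finally, a bounded index is step-like, so $\Pi$ is unique by Lemma \ref{lem:step}.
\end{proof}

The remaining proofs use an expansion. For $\chi\in\{0,1\}$, the shift by $h\chi$ is the operator $1+\chi D_h$. Writing $\chi_A=\prod_{i\in A}\chi_i$, we get for all real $h_i$
\begin{equation}\label{eq:expand}
u\Big(z+\sum_{i=1}^kh_i\chi_i\Big)=\sum_{A\subseteq\{1,\dots,k\}}\chi_A\Big(\prod_{i\in A}D_{h_i}\Big)u(z).
\end{equation}
Also, $D_{mh}g$ is a sum of $m$ translates of $D_hg$. So if an iterated difference is everywhere nonnegative, everywhere nonpositive, or identically zero, it remains so when its steps are multiplied by nonnegative integers.

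\begin{proof}[Proof of Theorem \ref{thm:least}]
Let $u$ be regular. Then $L=\E$ by Lemma \ref{lem:span}. By Lemma \ref{lem:J} and \eqref{eq:sep}, $\Plo$ is a representing set contained in every other. Every representing set lies in $\Pup$ by definition. Any closed convex set between $\Plo$ and $\Pup$ satisfies \eqref{eq:marg} and gives the minimum $V(p)$ for each $p$, so it is a representing set.

The support of any representing set is sufficient. Indeed, if $f_p\geq f_q$ on the support, then the cylinder $\{f_p<f_q\}$ is null for every prior in the set. Now let $T$ be sufficient, and let $Z$ be a cylinder disjoint from $T$. If $v,w\in W$ and $v-w=-1_Z$, then $v=w$ on $T$. Writing $v=Mf_p$ and $w=Mf_q$, we get $p\sim q$, so $I(v)=I(w)$. Since $-1_Z\in L$, this gives $J(-1_Z)=0$. Hence $Z$ is null for every $\pi\in\Plo$. As $T$ is closed, such cylinders cover its complement, and so $\supp\Plo\subseteq T$. This proves (ii), (iii), and the final assertions.

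Now suppose that $D_{h_1}\cdots D_{h_k}u=0$. Then $k\geq2$, because $u$ is strictly increasing. Choose $G\subset\Omega$ and $\mu$ with $\mu(G)=1/2$. Take bets $b_i$ that pay $i+h_i1_G$, and let $\chi_i(s)$ indicate that $s_{b_i}$ is the higher outcome of $b_i$. Under $\pi_0$, let $(\chi_1,\dots,\chi_k)$ be uniform on the vectors with even sum. Under $\pi_1$, let it be uniform on those with odd sum. Under both, let all other coordinates be independent of this vector and of each other, with their distributions under $\mu$.

Under either prior, any $k-1$ of the $\chi_i$ are independent and uniform. So both priors satisfy \eqref{eq:marg}, and they agree on $\chi_A$ for every proper subset $A$. Given a profile, fix the other coordinates and expand its utility by \eqref{eq:expand}. The steps are nonnegative integer multiples of the $h_i$, so the coefficient of $\chi_1\cdots\chi_k$ is zero. Hence $\{\pi_0\}$ and $\{\pi_1\}$ represent the same preference. These sets are disjoint, and their supports are disjoint sufficient sets. The empty set is neither representing nor sufficient, so (ii) and (iii) fail.
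\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
(i) Suppose that $u$ is not step-like. Then there are $R>1$ and $\theta<1$ with $\rho_u(z;h,Rh)\leq\theta$ for all $z$ and all $h\geq1$. Let $v$ be an index that agrees with $u$ outside $[-M,M]$. I claim that
\begin{equation}\label{eq:tail}
\rho_v(z;h,H)\leq\theta\qquad\text{whenever }h\geq1\text{ and }H>R(Rh+2M).
\end{equation}
The distances from $z$ to the points of $[-M,M]$ fill an interval of length at most $2M$. That interval misses $[h,Rh]$ or $[H/R,H]$. So for $h'=h$ or $h'=H/R$, the four points $z\pm h'$ and $z\pm Rh'$ lie outside $[-M,M]$. Then
\[
\rho_v(z;h,H)\leq\rho_v(z;h',Rh')=\rho_u(z;h',Rh')\leq\theta.
\]

Taking $H=(R^2+3RM)h$ in \eqref{eq:tail} shows that $v$ is not step-like. By symmetry, a change on a bounded interval never affects whether an index is step-like. Lemma \ref{lem:step} now gives the first assertion.

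For the converse, keep $R$ and $\theta$ as above and put $M=2R^2$. Choose an index $v$ that agrees with $u$ outside $[-M,M]$ and has $\rho_v(0;1,M)>\theta$. A function that is piecewise linear on $[-M,M]$ will do. Consider $\rho_v(z;m,Mm)$ for $z\in\R$ and positive integers $m$. It is at most $\theta$ when $m>4R$, by \eqref{eq:tail}. For each remaining $m$, it is at most $\rho_u(z;m,Rm)\leq\theta$ when $|z|$ is large. By continuity, it attains a maximum $c$ at some $(z_0,m_0)$.

Since $|\Omega|\geq4$, there is an action $a$ whose outcomes are $z_0\pm m_0$ and $z_0\pm Mm_0$. Put
\[
\nu=c\,(\delta_{z_0+Mm_0}-\delta_{z_0-Mm_0})-(\delta_{z_0+m_0}-\delta_{z_0-m_0}).
\]
Then $\nu(1)=0$. For each integer $n\geq1$, $\nu(v(z+ns_a))$ is a positive multiple of $c-\rho_v(z+nz_0;nm_0,Mnm_0)$. This is nonnegative, and it is zero at $(z,n)=(0,1)$. So $\nu$ is a hidden improvement for $v$, and $v$ does not identify beliefs.

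(ii) Write the outcome of the $i$th bet as $y_i+h_i\chi_i$. The functions $\chi_A$ form a basis of $\R^{S^B}$. So a signed measure $\nu$ is specified by an arbitrary choice of the numbers $c_A=\nu(\chi_A)$. The equalities in the definition of a hidden improvement say that $c_A=0$ for $|A|\leq1$. By \eqref{eq:expand},
\[
\nu(u(z+n\cdot s))=\sum_Ac_A\Big(\prod_{i\in A}D_{n_ih_i}\Big)u(z+n\cdot y).
\]
If $\nu$ is a hidden improvement, take a minimal $A$ with $c_A\neq0$, and let $n$ be its indicator vector. Then $|A|\geq2$, and only one term survives. So $c_A(\prod_{i\in A}D_{h_i})u\geq0$ everywhere.

Conversely, suppose that $|A|\geq2$ and $(\prod_{i\in A}D_{h_i})u$ does not take both signs. Set $c_A=\pm1$ accordingly and set the other coefficients to zero. By the remark after \eqref{eq:expand}, this is a hidden improvement. Lemma \ref{lem:hidden} gives the first assertion.

If $|\Omega|=2$, every action is a bet or is constant, and constant actions can be dropped from $B$. Every list of stakes is realized by distinct bets. This gives the second assertion.

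(iii) Suppose that $u$ has a risk attitude of order $k\geq2$. Take $g_i=i1_G$ for $i=1,\dots,k$, where $G$ is a nonempty proper subset of $\Omega$. For every $\varepsilon>0$, the function $D_\varepsilon D_{2\varepsilon}\cdots D_{k\varepsilon}u$ does not take both signs. So identification fails by (ii).

Conversely, suppose that identification fails for $g_1,\dots,g_m$ along a sequence $\varepsilon_j\downarrow0$. Rescale the hidden improvements to signed measures $\nu_j$ on the finite set $Y=\prod_ig_i(\Omega)$, each of total variation one. Along a subsequence, $\nu_j\to\nu\neq0$, and $\nu(1)=0$. Dividing $\nu_j(u(\varepsilon_jy_i))=0$ by $\varepsilon_j$ and passing to the limit gives $u'(0)\nu(y_i)=0$.

Choose $n$ with $n\cdot y$ injective on $Y$, and let $\sigma\neq0$ be the image of $\nu$ under this map. For $t>0$, apply the inequality for $\nu_j$ to the vector $\lfloor t/\varepsilon_j\rfloor n$ and let $j\to\infty$. This gives
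\[
\int u(z+tx)\,d\sigma(x)\geq0\qquad\text{for all }z\in\R,\ t>0.
\]
Since $\sigma$ has finite support, it has a first nonzero moment $\kappa=\int x^kd\sigma$. Its moments of orders zero and one vanish, so $k\geq2$.

Let $v$ be the convolution of $u$ with a smooth, compactly supported probability density. The last display also holds for $v$. Divide it by $t^k$ and let $t\to0$. Taylor's theorem gives $\kappa v^{(k)}\geq0$, and therefore $\kappa D_h^kv\geq0$ for all $h>0$. Letting the support of the density shrink to $\{0\}$ gives $\kappa D_h^ku\geq0$. So $u$ has a risk attitude of order $k$.
\end{proof}

\begin{exa}\label{ex:sqrt}
The index $u(x)=\operatorname{sgn}(x)\sqrt{|x|}$ identifies beliefs with two states but not with three.

For $k\geq2$, the function $g=D_{h_2}\cdots D_{h_k}u$ tends to zero at both ends of the line. If $D_{h_1}g$ did not take both signs, then $g$ would be monotone on each progression $z+h_1\mathbb{Z}$, and hence zero. But $u$ is concave on a right half-line, so it is regular. Thus $u$ passes the test in Theorem \ref{thm:unique}(ii).

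Now let $r(t)=[u(t+1)-u(t)]/[u(t)-u(t-1)]$. This function is continuous, tends to $1$ at both ends, and has $r(-1)>1$. So it attains a maximum $c$ at some $t_0$. On an action $a$ with outcomes $t_0-1,t_0,t_0+1$, let $\nu$ have masses $-c,1+c,-1$. For $n\geq1$ and $t=t_0+z/n$,
\[
\nu(u(z+ns_a))=\sqrt n\,[u(t)-u(t-1)]\,[c-r(t)]\geq0,
\]
with equality at $(z,n)=(0,1)$. So $\nu$ is a hidden improvement.
\end{exa}

\begin{proof}[Proof of Theorem \ref{thm:classes}]
(i) A closed superset of a sufficient set is sufficient. So by Theorem \ref{thm:least}, $C$ is understood if and only if $\supp\Plo\subseteq S_C$. Since $\Omega$ is finite, $S_C$ is the intersection of the sets $S_B$ over finite $B\subseteq C$. Thus a set is understood exactly when all its finite subsets are. By Zorn's lemma, every understood set lies in a maximal one. Singletons are understood, so the maximal understood sets form a coarsest correlation cover $\U$. Any coarsest cover must include every maximal understood set, and it then has no other members. The inclusion $\supp\Plo\subseteq S_\U$ follows from the first assertion.

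(ii) Let $T$ be the intersection of the sets $S_{\{a,b^\pm\}}$. Then $\supp\Plo\subseteq S_\U\subseteq T$. Let $K$ be the convex cone of functions in $\E$ that agree on $T$ with an element of $W$. I show by induction on $k$ that $\pm\chi_1\cdots\chi_k\in K$ whenever $\chi_i=1_{\{s_{a_i}=y_i\}}$, with $a_i$ nonconstant and $y_i\in a_i(\Omega)$. The case $k=0$ holds because $W$ contains the constants.

Let $b_i^\pm$ and $h_i$ be given by Assumption \ref{ass:bets}. On $T$, the coordinate of $b_i^\pm$ equals $\pm h_i\chi_i$. Hence $K$ contains, for every $z$, both
\[
u\Big(z+\sum_{i\geq1}h_i\chi_i\Big)\qquad\text{and}\qquad u\Big(z+h_1-h_1\chi_1+\sum_{i\geq2}h_i\chi_i\Big).
\]
In their expansions \eqref{eq:expand}, the coefficients of $\chi_1\cdots\chi_k$ are $D_{h_1}\cdots D_{h_k}u(z)$ and its negative. By regularity, these are nonzero for some $z$. The induction hypothesis lets us subtract all other terms without leaving $K$. This completes the induction.

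These products span $\E$, so $K=\E$. Given $\phi\in\E$, take $w\in W$ that agrees with it on $T$. Every representing set supported in $T$ then has $\min_\Pi\pi(\phi)=I(w)$. By \eqref{eq:sep}, there is only one such set.
\end{proof}

\begin{exa}\label{ex:periodic}
Let $u(x)=x+g(x)$, where $g$ is smooth and nonconstant, has period one, and satisfies $|g'|<1$. Let $\mu(G)=1/2$, and let the DM use the single prior under which all actions are independent, with their distributions under $\mu$. Since $u$ is not affine, there are distinct $h,h'\in(0,1)$ and $z\in\R$ with $D_hD_{h'}u(z)\neq0$. Let $a,a',b$ pay $h1_G$, $h'1_G$, and $1_G$.

Every $f_p$ is a multiple of $s_b$ plus a function of the other coordinates. So changing the prior to make $s_b=s_a/h$ does not change the preference. Hence $\{a,b\}$ is understood, and likewise $\{a',b\}$. But any prior that satisfies \eqref{eq:marg} and is supported in $S_{\{a,b\}}\cap S_{\{a',b\}}$ makes $a$ and $a'$ perfectly correlated. It therefore changes the value of $\langle a,a',z\rangle$ by $\frac14D_hD_{h'}u(z)$. No representing set respects both understood sets.
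\end{exa}

\begin{proof}[Proof of Proposition \ref{prop:complex}]
Given $q$, form $p\in\Delta\A$ by replacing each profile with a single action that has the same payoff in every state. Complexity Aversion gives $V(q)\leq V(p)=\pi^\mu(f_q)$. Since $\pi^\mu$ satisfies \eqref{eq:marg}, it belongs to $\Pup$. Conversely, let $\pi^\mu\in\Pup$, $p\in\Delta\A$, and $p_\omega\succsim q_\omega$ for all $\omega$. Then $V(p)=\pi^\mu(f_p)\geq\pi^\mu(f_q)\geq V(q)$. The last assertion holds because $\Pup$ is always a representing set.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:marg}]
If a representing set has the stated marginals, then $\pi(f_F)=\pi(f_b)$ for each of its priors. So $F\alpha r\sim b\alpha r$ for all $\alpha$ and $r$. Conversely, suppose that the stated condition holds, and let $\pi\in\Plo$. By the definition of $\Plo$ and \eqref{eq:marg},
\[
\pi(u(z+ns_a))=\pi(u(s_b))=\pi^\mu(u(z+ns_a))\qquad\text{for all }z,n.
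\]
Lemma \ref{lem:span} with $B=\{a\}$ shows that $s_a$ has the same distribution under $\pi$ and $\pi^\mu$.
\end{proof}

\end{document}
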